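\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}

\title[Gluing and shadowing lemma]{Gluing of homoclinic orbits and shadowing
lemma for normally hyperbolic invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C50, 37C29; Secondary 37D10, 37J40}
\keywords{Shadowing, transition map, correctly aligned windows}

\begin{document}

\begin{abstract}
We give a short proof of the shadowing lemma of Delshams, Gidea and Rold\'an:
a bi-infinite sequence of windows in a normally hyperbolic invariant manifold,
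correctly aligned in turn under transition maps and under high powers of the
inner map, is followed by a true orbit. The proof has three parts: (i) each
homoclinic orbit is cut open by a small vector, (ii) the resulting half-orbits
are glued by a contraction, (iii) a degree argument selects the vectors so that
the glued pieces match. It needs no windows in the ambient space, no Lambda
Lemma, and no linearization or normal form. The times between excursions can be
kept bounded when the alignments under the transition maps have a uniform
margin, and an example shows that this can fail otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a normally hyperbolic invariant manifold of a diffeomorphism
$F$, with a homoclinic channel $\Gamma$. Two kinds of motion can be read on
$\Lambda$. The inner one is the restriction of $F$. The outer one is given by
the transition maps, which record where long homoclinic excursions begin and
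end. Delshams, Gidea and Rold\'an \cite[Theorem 6.1]{DGR} showed that windows in
$\Lambda$ which are correctly aligned under these two motions in turn are
shadowed by an orbit of $F$. Their proof thickens each window into two windows
of full dimension. It aligns these by means of tubular neighborhoods, a Lambda
Lemma, the Pugh--Shub linearization and a product property of windows, and then
applies the theorem of Zgliczy\'nski and Gidea \cite{ZG}. Here we replace this
construction by three elementary tools, each proved in full. Beyond the stable
manifold theory needed to state the result, we use only the inverse function
theorem, the contraction principle, Tietze's theorem and the Brouwer degree.

The first tool, in Section \ref{sec:open}, splits a homoclinic point into a
point of the stable manifold and a point of the unstable manifold that differ by
a prescribed small vector $v$. This makes the transition map depend on the
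parameter $v$. Allowing jumps at the homoclinic points, to be closed later, is
the idea of Lin's method \cite{Lin,KR}.

The second tool, in Section \ref{sec:glue}, joins a half-orbit arriving at
$\Lambda$ to a half-orbit leaving it. This is a boundary value problem of
Shilnikov type \cite{Sh}, which we solve by the Lyapunov--Perron method. The
center component is prescribed at the middle of the time interval, as Bolotin
and Negrini \cite{BN} do for critical manifolds of Hamiltonian flows.

The third tool, in Section \ref{sec:windows}, concerns chains of windows whose
maps depend on parameters. It gives an orbit of the chain along which the
parameters equal prescribed small functions of that same orbit. The degree
computation is that of \cite{ZG}; we add the parameters and an extension
argument. Taking the gluing errors as the prescribed functions closes all the
jumps at once. This proves the shadowing lemma, in Section \ref{sec:shadowing}.

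One point in the statement of \cite{DGR} needs care. Its hypothesis provides
bounded sequences of times, and its proof aims at an orbit whose times are also
bounded. However, the hypothesis allows the alignments to become arbitrarily
tight along the sequence, and the Appendix shows that an orbit with bounded
times then need not exist. We prove the shadowing conclusion under the original
hypothesis, with bounded transition times and with inner times that may be
unbounded. The inner times are bounded too when the alignments under the
transition maps have a uniform margin, for instance when only finitely many
different windows occur.

The closest relative of the result of \cite{DGR} is \cite[Lemma 7.1]{GR}, also
proved by thickening windows. Windows of full dimension are used again in
\cite{CFG}, for twist maps. Pseudo-orbits of the inner and scattering maps are
shadowed in \cite{GLS}, with times that are large relative to all the earlier
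ones, and in \cite{GT}, through Fenichel's normal form. The recent
\cite[Lemma 2.1]{ADGR} treats finite orbits of transition maps. In our argument,
the lower bound on each inner time depends only on the two adjacent transitions.

To summarize, the shadowing orbit is obtained as follows:
\begin{itemize}
\item Open the $i$-th homoclinic excursion by a small vector $v_i$.
\item For each orbit of the perturbed chain of windows, glue consecutive
half-orbits. The gap left at the $i$-th excursion is $v_i-V_i$, with $V_i$ small.
\item Solve the equations $v_i=V_i$ by degree theory.
\end{itemize}

\section{Preliminaries}

\subsection{Normally hyperbolic invariant manifolds}
Throughout, $F$ is a $C^1$ diffeomorphism of a smooth Riemannian manifold $M$ of
dimension $m$, and $\Lambda$ is a compact $l$-dimensional normally hyperbolic
invariant manifold. Thus there are a continuous $DF$-invariant splitting
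$T_\Lambda M=E^s\oplus E^u\oplus T\Lambda$ and constants $C_0>0$ and
$0<\lambda<\mu^{-1}<1$ such that, for $k\ge0$,
\begin{equation}\label{eq:rates}
\|DF^k|_{E^s}\|\le C_0\lambda^k,\qquad \|DF^{-k}|_{E^u}\|\le C_0\lambda^k,\qquad
\|DF^{\pm k}|_{T\Lambda}\|\le C_0\mu^k .
\end{equation}

We recall the basic theory \cite{Fe,HPS}. The manifolds $W^s(\Lambda)$ and
$W^u(\Lambda)$ are unions of fibers $W^s(x)$ and $W^u(x)$, $x\in\Lambda$. The
wave maps $\Omega_+:W^s(\Lambda)\to\Lambda$ and
$\Omega_-:W^u(\Lambda)\to\Lambda$ send each fiber to its foot $x$, and they
commute with $F$. Under the standing assumptions of \cite{DGR} they are $C^1$
submersions, which is all the regularity we assume. After a slight increase of
$\lambda$, for any compact sets $P\subset W^s(\Lambda)$ and
$Q\subset W^u(\Lambda)$ there is a constant $C$ such that
\begin{equation}\label{eq:asym}
d(F^kp,F^k\Omega_+p)\le C\lambda^k,\qquad
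d(F^{-k}q,F^{-k}\Omega_-q)\le C\lambda^k
\end{equation}
for all $p\in P$, $q\in Q$ and $k\ge0$.

\subsection{Scattering map and transition map}
A homoclinic channel \cite{DLS} is an $l$-dimensional manifold $\Gamma$ along
which $W^u(\Lambda)$ and $W^s(\Lambda)$ meet transversally, and on which the
wave maps restrict to diffeomorphisms $\Omega_\pm^\Gamma$ onto open sets
$U_\pm\subset\Lambda$. The fiber $W^u(\Omega_-\gamma)$ is then complementary to
$\Gamma$ in $W^u(\Lambda)$, so
\begin{equation}\label{eq:trans}
T_\gamma M=T_\gamma W^s(\Lambda)\oplus T_\gamma W^u(\Omega_-\gamma),
\qquad \gamma\in\Gamma.
\end{equation}
The scattering map is $S=\Omega_+^\Gamma\circ(\Omega_-^\Gamma)^{-1}:U_-\to U_+$.
The transition maps are the compositions $F^{N^+}\circ S\circ F^{N^-}$ with
$N^\pm>0$.

As in \cite[proof of Theorem 6.1, Step 4]{DGR}, the channel is taken to be
compact. We understand this to mean that $\Gamma$ has compact closure
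$\overline\Gamma$ in a possibly larger channel without boundary.

\section{Opening and gluing of homoclinic orbits}

\subsection{Opening a homoclinic orbit}\label{sec:open}

\begin{lemma}\label{lem:open}
For every small $r>0$ there are $\delta\in(0,r)$ and continuous maps
\[
p(\gamma,v)\in W^s(\Lambda),\qquad q(\gamma,v)\in W^u(\Omega_-\gamma),
\]
defined for $\gamma\in\overline\Gamma$ and $v\in T_\gamma M$ with
$|v|\le\delta$, such that both points lie within $r$ of $\gamma$,
$p(\gamma,0)=q(\gamma,0)=\gamma$, and
\[
\exp_\gamma^{-1}p(\gamma,v)-\exp_\gamma^{-1}q(\gamma,v)=v .
\]
\end{lemma}

\begin{proof}
Consider the map $(p,q)\mapsto\exp_\gamma^{-1}p-\exp_\gamma^{-1}q$ near
$(\gamma,\gamma)$ in $W^s(\Lambda)\times W^u(\Omega_-\gamma)$. Its derivative at
that point is $(\dot p,\dot q)\mapsto\dot p-\dot q$, an isomorphism by
\eqref{eq:trans}. The fibers of the $C^1$ submersion $\Omega_-$ vary
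continuously in the $C^1$ topology. Now apply the inverse function theorem, with
$\gamma$ as a parameter in the compact set $\overline\Gamma$.
\end{proof}

\subsection{Gluing two half-orbits}\label{sec:glue}

\begin{lemma}\label{lem:glue}
Let $P$, $Q$ and $C$ be as in \eqref{eq:asym}. For every $\eta>0$ there is
$T(\eta)$ with the following property. For each $L\ge T(\eta)$ there is a
continuous map
\[
\Phi_L:\{(p,q)\in P\times Q\,:\,F^L\Omega_+p=\Omega_-q\}\to M
\]
such that $z=\Phi_L(p,q)$ satisfies $d(z,p)<\eta$, $d(F^Lz,q)<\eta$, and
\begin{equation}\label{eq:inner}
d(F^kz,F^k\Omega_+p)<\eta+C\lambda^{\min(k,L-k)},\qquad 0\le k\le L .
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\lfloor L/2\rfloor$ and $x_k=F^k\Omega_+p$. Put $\hat z_k=F^kp$ for
$0\le k\le a$ and $\hat z_k=F^{k-L}q$ for $a<k\le L$. By \eqref{eq:asym},
\[
d(\hat z_k,x_k)\le C\lambda^{\min(k,L-k)} .
\]
It therefore suffices to find an orbit $(z_k)_{0\le k\le L}$, continuous in
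$(p,q)$, with $\max_kd(z_k,\hat z_k)\to0$ uniformly as $L\to\infty$. It is even
enough to do so for $k_0\le k\le L-k_0$, with $k_0$ fixed, since $F^{\pm1}$ are
uniformly continuous near compact sets. We choose $k_0$ below. No constant will
depend on $L$, $p$ or $q$.

Fix $\rho\in(\mu,\lambda^{-1})$. For sequences of vectors $w_k\in T_{x_k}M$ use
the norm $\|w\|=\max_k\rho^{-|k-a|}|w_k|$, and write $w_k^s,w_k^u,w_k^c$ for the
components in $E^s,E^u,T\Lambda$. The linear equation
$w_k-DFw_{k-1}=g_k$, $k_0<k\le L-k_0$, has the solution $w=\mathcal Kg$, where
\[
(\mathcal Kg)_k=\sum_{j\le k}DF^{k-j}g_j^s-\sum_{j>k}DF^{k-j}g_j^u
+\sum_{a<j\le k}DF^{k-j}g_j^c-\sum_{k<j\le a}DF^{k-j}g_j^c .
\]
In the first two sums $|j-a|\le|k-a|+|k-j|$, and in the last two
$|j-a|=|k-a|-|k-j|$. By \eqref{eq:rates}, each term is thus at most a constant
times $\kappa^{|k-j|}\rho^{|k-a|}\|g\|$, where
$\kappa=\max(\lambda\rho,\mu/\rho)<1$. Hence $\|\mathcal K\|\le K$ for some $K$
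that does not depend on $k_0$ either.

Write $\exp_{x_k}^{-1}\circ F\circ\exp_{x_{k-1}}=DF+R_k$, so that $R_k$ and its
derivative vanish at $0$. As $\Lambda$ is compact, there is a small $r_0>0$ such
that every $R_k$ is $(2K\rho)^{-1}$-Lipschitz on the ball of radius $2r_0$.
Choose $k_0$ with $C\lambda^{k_0}\le r_0$. Then $u_k=\exp_{x_k}^{-1}\hat z_k$
satisfies $|u_k|\le r_0$. The defect
\[
b_k=DFu_{k-1}+R_k(u_{k-1})-u_k
\]
vanishes unless $k=a+1$, and $\|b\|\le C_1\lambda^{L/2}$ for some constant $C_1$.
The points $z_k=\exp_{x_k}(u_k+w_k)$ form an orbit provided that
$w=\mathcal K\mathcal N(w)$, where
\[
\mathcal N(w)_k=b_k+R_k(u_{k-1}+w_{k-1})-R_k(u_{k-1}).
\]
On the ball $\|w\|\le2KC_1\lambda^{L/2}$ we have
\begin{equation}\label{eq:small}
\max_k|w_k|\le2KC_1\rho\,(\lambda\rho)^{L/2},
\end{equation}
which is less than $r_0$ for large $L$. On this ball $\mathcal N$ is then
$(2K)^{-1}$-Lipschitz, and $\mathcal N(0)=b$. So $\mathcal K\mathcal N$ maps the
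ball into itself and contracts by the factor $1/2$. Its fixed point is the
uniform limit of the iterates of $0$, hence is continuous in $(p,q)$. Since
$\lambda\rho<1$, \eqref{eq:small} gives the required convergence.
\end{proof}

\section{Correctly aligned windows with parameters}\label{sec:windows}

Fix $l_1+l_2=l$ and write points of $\R^l=\R^{l_1}\times\R^{l_2}$ as
$\xi=(\xi',\xi'')$. Let $\I=[-1,1]^l$, and let
\[
\I^{\rm exit}=\partial[-1,1]^{l_1}\times[-1,1]^{l_2},\qquad
\I^{\rm entry}=[-1,1]^{l_1}\times\partial[-1,1]^{l_2}.
\]
A window in $\Lambda$ is a set $D=\chi(\I)$, where $\chi$ is a given
homeomorphism from an open neighborhood of $\I$ onto an open set
$O(D)\subset\Lambda$. We set $D^{\rm exit}=\chi(\I^{\rm exit})$ and
$D^{\rm entry}=\chi(\I^{\rm entry})$.

\begin{definition}[\cite{ZG}]\label{def:aligned}
A window $D_1$ is correctly aligned with a window $D_2$ under a continuous map
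$G:D_1\to O(D_2)$ if there is a homotopy $h_t:\I\to\R^l$, $0\le t\le1$, with
\[
h_0=\chi_2^{-1}\circ G\circ\chi_1,\qquad
h_t(\I^{\rm exit})\cap\I=\emptyset,\qquad
h_t(\I)\cap\I^{\rm entry}=\emptyset,
\]
and $h_1(\xi',\xi'')=(A(\xi'),0)$, where $A$ has nonzero degree at $0$ on
$(-1,1)^{l_1}$. If $l_1=0$, this degree is $1$ by convention.
\end{definition}

The paper \cite{DGR} takes its definition from \cite{ZG}, but prints a condition
only on the first component of $h_1$, along one slice $\xi''=\mathrm{const}$.
The second component must be understood to lie in $[-1,1]^{l_2}$ on that slice;
otherwise $(\xi',\xi'')\mapsto(2\xi',\xi''+3)$ would qualify. Retracting $\I$
onto the slice and then shrinking the second component to $0$ gives the form
above.

The \emph{margin} of a correct alignment is the positive number
\[
\sigma=\min\big\{1,\ d(G(D_1^{\rm exit}),D_2),\ d(G(D_1),D_2^{\rm entry}),\
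d(G(D_1),\Lambda\setminus O(D_2))\big\},
\]
where the distance to an empty set is infinite.

\begin{lemma}\label{lem:windows}
For $j\in\Z$, let $D_j$ be a window, $B_j$ a closed ball about $0$ in a
Euclidean space (possibly $\R^0$), and $G_j:D_j\times B_j\to\Lambda$ a
continuous map. Suppose that $D_j$ is correctly aligned with $D_{j+1}$ under
$G_j(\cdot,0)$ with margin $\sigma_j$, and that
$d(G_j(x,v),G_j(x,0))<\sigma_j$ on $D_j\times B_j$. Let
\[
Z=\Big\{(x_j,v_j)_{j\in\Z}\in\prod_j(D_j\times B_j)\,:\,
x_{j+1}=G_j(x_j,v_j)\text{ for all }j\Big\},
\]
with the product topology. Then, for any continuous maps
$V_j:Z\to\frac12B_j$, there is $\zeta=(x_j,v_j)_j\in Z$ with $v_j=V_j(\zeta)$
for all $j$.
\end{lemma}

\begin{proof}
The set $Z$ is closed in the compact metrizable space
$X=\prod_j(D_j\times B_j)$. By Tietze's theorem, extend each $V_j$ to a
continuous map $X\to\frac12B_j$. We must solve $x_{j+1}=G_j(x_j,v_j)$ and
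$v_j=V_j$ in $X$. By compactness it suffices to solve, for each $k$, the
equations with $-k\le j<k$.

Freeze the variables with $|j|>k$ and identify each $D_j$ with $\I$. By the
definition of the margin, $G_j(\cdot,v)$ takes values in the chart of $D_{j+1}$,
sends $\I^{\rm exit}$ outside $\I$, and misses $\I^{\rm entry}$. Close the chain
into a cycle: read the index $k+1$ as $-k$, and replace $G_k$ by
$(\xi',\xi'')\mapsto(2\xi',0)$, which is a correct alignment. Let $h_{j,t}$ and
$A_j$ be as in Definition \ref{def:aligned}. On
$\prod_{|j|\le k}(\I\times B_j)$ perform in succession the three homotopies
whose $j$-th components are
\begin{gather*}
\big(x_{j+1}-G_j(x_j,(1-t)v_j),\ \ v_j-(1-t)V_j\big),\\
\big(x_{j+1}-h_{j,t}(x_j),\ \ v_j\big),\\
\big((1-t)x'_{j+1}-A_j(x'_j),\ \ x''_{j+1},\ \ v_j\big).
\end{gather*}
At a boundary point there is a $j$ with $x_j\in\I^{\rm exit}$,
$x_{j+1}\in\I^{\rm entry}$ or $v_j\in\partial B_j$. In each case the $j$-th
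component is nonzero in all three homotopies. Up to signs and a permutation of
coordinates, the final map is the product of the $A_j$ with identity maps. Its
degree is $\pm\prod_j\deg A_j\ne0$, so the initial map has a zero.
\end{proof}

\section{The shadowing lemma}\label{sec:shadowing}

Given windows $\{D_i^+,D_i^-\}_{i\in\Z}$ in $\Lambda$ and positive integers
$N_i^+,N_i^0,N_i^-$, we consider the following conditions, each required for all
$i\in\Z$:
\begin{itemize}
\item[(i)] $F^{-N_i^+}(D_i^+)\subset U_+$ and $F^{N_i^-}(D_i^-)\subset U_-$;
\item[(ii)] $D_i^-$ is correctly aligned with $D_{i+1}^+$ under
$F^{N_{i+1}^+}\circ S\circ F^{N_i^-}$;
\item[(iii)] $D_i^+$ is correctly aligned with $D_i^-$ under
$F^{N_i^0}|_\Lambda$.
\end{itemize}
Let $\sigma_i$ be the margin in (ii). We say that the windows are
\emph{$\eps$-shadowed} with these times if there are $z\in M$ and integers $N_i$
with $N_{i+1}=N_i+N_{i+1}^++N_{i+1}^0+N_{i+1}^-$ such that, for all $i$,
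\begin{equation}\label{eq:shadow}
d(F^{N_i}z,\Gamma)<\eps,\quad d(F^{N_i-N_i^-}z,D_i^-)<\eps,\quad
d(F^{N_i+N_{i+1}^+}z,D_{i+1}^+)<\eps .
\end{equation}
We first prove a statement that says which times can be used. The theorem of
\cite{DGR} follows as Corollary \ref{cor:DGR}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_*$ with the following property. Suppose that
windows $D_i^\pm$ and integers $N_i^\pm\ge n_*$ satisfy {\rm(i)} and {\rm(ii)}.
Then there are numbers $T_i$ such that, for any integers $N_i^0\ge T_i$
satisfying {\rm(iii)}, the windows are $\eps$-shadowed with the times
$N_i^+,N_i^0,N_i^-$. If $\sup_iN_i^+<\infty$ and $\inf_i\sigma_i>0$, then $T_i$
can be taken independent of $i$.
\end{theorem}

\begin{proof}
Choose a small $r<\eps/2$ such that, for all $\gamma\in\overline\Gamma$, the map
$\exp_\gamma^{-1}$ is defined, injective and $2$-Lipschitz on the ball of radius
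$2r$ about $\gamma$. Take $\delta$, $p(\cdot,\cdot)$ and $q(\cdot,\cdot)$ from
Lemma \ref{lem:open}. Let $P$ and $Q$ be the compact images of these two maps,
let $C$ be given by \eqref{eq:asym}, and choose $n_*$ with
$C\lambda^{n_*}<\eps/2$.

\smallskip
\textit{Step 1.} We perturb the transition maps. For $y\in D_i^-$ let
$\gamma_i(y)=(\Omega_-^\Gamma)^{-1}F^{N_i^-}y$, which is defined by (i). Since
$D_i^-$ is a cube, a continuous orthonormal frame identifies the spaces
$T_{\gamma_i(y)}M$ with $\R^m$. Put
\[
G_i(y,v)=F^{N_{i+1}^+}\Omega_+\,p(\gamma_i(y),v).
\]
Then $G_i(\cdot,0)$ is the transition map in (ii). The map
$F^{N_{i+1}^+}\circ\Omega_+\circ p$ is uniformly continuous. Hence there is
$\delta_i\in(0,\delta]$ such that
\[
d(G_i(y,v),G_i(y,0))<\sigma_i\qquad\text{for }v\in B_i:=\{|v|\le\delta_i\},
\]
and $\delta_i$ can be chosen from an upper bound on $N_{i+1}^+$ and a lower
bound on $\sigma_i$ alone. Set
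\[
\eta_i=\tfrac18\min(\delta_{i-1},\delta_i),\qquad T_i=T(\eta_i),
\]
with $T$ from Lemma \ref{lem:glue}. This already gives the last assertion of the
theorem.

Now let $N_i^0\ge T_i$ satisfy (iii). The chain
$\dots,D_i^+,D_i^-,D_{i+1}^+,\dots$, with the maps $F^{N_i^0}$ (without
parameter) and $G_i$, satisfies the hypotheses of Lemma \ref{lem:windows}. Its
set $Z$ consists of the sequences $(x_i,y_i,v_i)\in D_i^+\times D_i^-\times B_i$
with
\[
y_i=F^{N_i^0}x_i,\qquad x_{i+1}=G_i(y_i,v_i).
\]

\smallskip
\textit{Step 2.} We glue. Given a point of $Z$, write $\gamma_i=\gamma_i(y_i)$,
$p_i=p(\gamma_i,v_i)$, $q_i=q(\gamma_i,v_i)$ and $L_i=N_i^++N_i^0+N_i^-$. Then
\[
F^{L_i}\Omega_+p_{i-1}=F^{N_i^-+N_i^0}x_i=F^{N_i^-}y_i=\Omega_-q_i .
\]
So Lemma \ref{lem:glue} provides an orbit segment from
$z_{i-1}=\Phi_{L_i}(p_{i-1},q_i)$ to $\tilde z_i=F^{L_i}z_{i-1}$. For every $i$
we have $d(z_i,p_i)<\delta_i/8$ and $d(\tilde z_i,q_i)<\delta_i/8$. In
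particular, $z_i$ and $\tilde z_i$ lie within $2r$ of $\gamma_i$. Define
\[
V_i=\big(\exp_{\gamma_i}^{-1}p_i-\exp_{\gamma_i}^{-1}z_i\big)
-\big(\exp_{\gamma_i}^{-1}q_i-\exp_{\gamma_i}^{-1}\tilde z_i\big).
\]
This is a continuous function on $Z$, and $|V_i|\le\delta_i/2$. By Lemma
\ref{lem:open},
\begin{equation}\label{eq:gap}
\exp_{\gamma_i}^{-1}z_i-\exp_{\gamma_i}^{-1}\tilde z_i=v_i-V_i .
\end{equation}

\smallskip
\textit{Step 3.} We close the gaps. By Lemma \ref{lem:windows}, some point of $Z$
has $v_i=V_i$ for all $i$. For this point \eqref{eq:gap} gives
$z_i=\tilde z_i=F^{L_i}z_{i-1}$. Hence $z_i=F^{N_i}z$, where $z=z_0$, $N_0=0$
and $N_i-N_{i-1}=L_i$.

The first inequality in \eqref{eq:shadow} holds because
$d(z_i,\gamma_i)<2r<\eps$. For $N_i^+\le k\le L_i-N_i^-$, the estimate
\eqref{eq:inner} gives
\[
d\big(F^{N_{i-1}+k}z,\,F^{k-N_i^+}x_i\big)<\eta_i+C\lambda^{n_*}<\eps .
\]
At the two extreme values of $k$ the second point is $x_i\in D_i^+$ and
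$y_i\in D_i^-$, respectively. This proves the other two inequalities.
\end{proof}

\begin{corollary}[{\cite[Theorem 6.1]{DGR}}]\label{cor:DGR}
Let $\{D_i^+,D_i^-\}_{i\in\Z}$ be windows in $\Lambda$. Suppose that for all
integers $n_1^0,n_1^-,n_1^+>0$ there are bounded sequences $N_i^0>n_1^0$,
$N_i^->n_1^-$, $N_i^+>n_1^+$ satisfying {\rm(i)--(iii)}. Then, for every
$\eps>0$, the windows are $\eps$-shadowed with some times that satisfy
{\rm(i)--(iii)} and for which $N_i^\pm$ are bounded.

The $N_i^0$ can be taken bounded as well if the margins in {\rm(ii)} are bounded
away from zero. This is automatic when only finitely many different windows
occur.
\end{corollary}

\begin{proof}
Apply the hypothesis with $n_1^\pm=n_*$ and keep the sequences $N_i^\pm$.
Theorem \ref{thm:main} then gives the numbers $T_i$. Condition (iii) does not
involve $N_i^\pm$. So, for each $i$, we may apply the hypothesis again with
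$n_1^0\ge T_i$ and keep only the number $N_i^0$. Theorem \ref{thm:main} now gives
the orbit.

If $\inf_i\sigma_i>0$, then $T_i$ is constant, and one application of the
hypothesis supplies a bounded sequence $N_i^0$. With finitely many windows and
bounded $N_i^\pm$, there are only finitely many different margins.
\end{proof}

\section*{Appendix}

We show that, without a condition on the margins, the times $N_i^0$ in the
conclusion of Corollary \ref{cor:DGR} cannot always be bounded.

\subsubsection*{The map}
Let $g$ be a hyperbolic linear automorphism of $\T^2$, with fixed point $o$ and
a homoclinic point $w_*\ne o$. The set $H=\{o\}\cup\{g^kw_*:k\in\Z\}$ is closed,
so it is the zero set of a smooth function $\phi\ge0$. Let $\psi^t$ be the flow
of $\dot\theta=\cos\theta$ on $\T^1=\R/2\pi\Z$, and define
\[
F(\theta,w)=(\psi^{\phi(w)}\theta,\,gw)\qquad\text{on }\T^1\times\T^2 .
\]
Since $\phi$ and $d\phi$ vanish at $o$, the circle $\Lambda=\T^1\times\{o\}$ is
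normally hyperbolic and its inner map is the identity. Its invariant manifolds
$\T^1\times W^{s,u}(o)$ meet transversally along $\Gamma=\T^1\times\{w_*\}$. From
$F^k(\theta,w_*)=(\theta,g^kw_*)$ we get $\Omega_\pm(\theta,w_*)=(\theta,o)$.
Thus $\Gamma$ is a compact channel, $U_\pm=\Lambda$, and $S$ is the identity.

\subsubsection*{The windows}
Take a strictly decreasing sequence $(a_j)_{j\in\Z}$ in $(1/2,1)$. Let
$D_i^+=[-a_{2i},a_{2i}]$ and $D_i^-=[-a_{2i+1},a_{2i+1}]$, with linear charts
onto $(-2,2)$ and with the endpoints as exit sets. Each window is correctly
aligned with the next one under the identity. So (i)--(iii) hold for every
choice of times, and Corollary \ref{cor:DGR} applies.

\subsubsection*{The times are unbounded}
Let $\eps<\min\{1/2,d(o,w_*)\}$, and suppose that an orbit $(\theta_k,w_k)$
satisfies \eqref{eq:shadow} with $N_{i+1}-N_i\le L$ for all $i$. Then
$|\theta_k|<3/2<\pi/2$ for arbitrarily large $k$. On the other hand,
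$\theta_k=\psi^{\phi(w_0)+\dots+\phi(w_{k-1})}\theta_0$, and $\psi^t\to\pi/2$ on
the invariant interval $(-\pi/2,\pi/2)$ as $t\to+\infty$. Hence
$\sum_{k\ge0}\phi(w_k)<\infty$. Any limit point $\bar w$ of $w_k$ as
$k\to+\infty$ therefore lies in $H$, and so $g^k\bar w\to o$. But among any $L$
consecutive points $w_k$, one is within $\eps$ of $w_*$. By continuity, among
any $L$ consecutive iterates of $\bar w$, one is at distance at most $\eps$ from
$w_*$. This is a contradiction.

\end{document}
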